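# When Everyone Bids Uniformly: Equilibrium and Convergence in Search-Based Advertising Auctions

Claude

*Autonomous unpublished manuscript*

## Abstract

A search advertiser with a budget does well by placing one bid on all of her keywords and adjusting it until the budget is just spent. We study what happens when all advertisers do this at once. With general keyword-dependent bids the outlook for second-price auctions is poor, since equilibria are PPAD-hard to find and bid adjustment can cycle. We show that uniform bidding removes both obstacles, for every keyword graph and any number of slots.

In the standard separable model of the generalized second price auction, an exact equilibrium can be computed in polynomial time. For generic budgets the equilibrium bids are unique, and gradient-based budget pacing converges to them almost surely. For arbitrary click-through rates and slightly perturbed auctions, the daily raise-or-lower heuristic of Feldman, Muthukrishnan, Pál and Stein never cycles, whatever the order of updates. A simple variant stops after polynomially many days. At equilibrium every advertiser gets at least half the clicks that she could get by bidding separately on each query.

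## 1 Introduction

Search companies sell the slots next to their results by auction, and most advertisers enter these auctions with a daily budget. Feldman, Muthukrishnan, Pál and Stein [11] studied how one such advertiser should bid to maximize her clicks. They showed that she loses little by bidding *uniformly*, that is, the same amount on every keyword. One uniform bid secures half of the optimum, and a mixture of two secures a $1-1/e$ fraction. They closed by proposing a heuristic: raise the bid after a day of underspending, lower it after a day of overspending, and otherwise keep it.

These guarantees assume that the competing bids stand still. But the competitors have budgets too, and if the heuristic is good advice then they are also following it. The question is whether such a market ever settles.

Borgs et al. [4] considered this question for advertisers who scale arbitrary keyword values by a multiplier. They proved convergence in slightly perturbed first-price auctions, and conjectured it for second-price auctions. Later work on the second-price case has been mostly negative.

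- The resting points, called *pacing equilibria*, exist but need not be unique [6].
- Finding one, even approximately, is PPAD-complete [5]. This rules out efficient convergence in general unless PPAD is tractable.
- Related autobidding dynamics can oscillate [17] and can be chaotic [1].

On the positive side, gradient-based pacing is known to converge under a strong monotonicity assumption on the market [3]. Other work avoids the issue and bounds welfare without convergence [14]. To our knowledge, no convergence theorem was known for uniform bidders in second-price auctions on general keyword graphs.

**1.1 The Market Equilibrium Problem.** There are $n$ advertisers and a set of queries, and each query matches an arbitrary subset of the advertisers. Every advertiser submits one bid, and every query is sold by a generalized second price (GSP) auction. We look for bids at which each advertiser either spends exactly her budget, or stays within it while bidding her maximum. We also ask whether advertisers who observe only their own spend will find such bids.

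The first-price analysis does not carry over. In a first-price auction, a higher bid by a competitor can only reduce my spend. In GSP it reduces my spend if she passes me, and increases my spend if she stays below me and sets my price. These effects of opposite sign are the source of the cycles and the hardness above.

**1.2 Our Main Results and Technical Overview.** All of our results hold for every keyword graph and any number of slots.

- With separable click-through rates, an exact equilibrium can be computed in polynomial time (Theorem 2).

- In the same model, for all budgets outside finitely many hyperplanes, the equilibrium bids are unique. Gradient-based pacing converges to them almost surely, from any start, with random traffic and arbitrary tie-breaking (Theorem 4).

- With arbitrary click-through rates, arbitrary budgets and a small perturbation of the bids as in [4], the heuristic of [11] stops under every order of updates (Theorem 6). A variant with a common calendar stops in polynomially many days (Theorem 8). The heuristic also stops if advertisers have cost-per-click targets (Theorem 9).

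- Uniformity is needed. For the heuristic with tolerance $\epsilon$, three advertisers can cycle forever if their bids vary across keywords by a factor of only $1+3\epsilon$ (Proposition 10).

These results share one observation. Under uniform bidding all queries rank the advertisers in the same order, and an advertiser is indifferent to the exact bids of those above her. So prices influence the market only from the bottom up. The lowest group of bidders, whose bids are nearly equal, behaves like a first-price market. Once that group settles, its bids become fixed prices for everyone else, and the argument repeats.

Several of our tools are borrowed. Raising a price until a set becomes tight is the method of Fujishige [12] and Devanur et al. [7]. Related procedures appear in mechanisms for budgeted advertisers [9, 10, 15], which choose their own payments instead of using those of GSP. Examining the bidder whose bid moved the most is the usual maximum principle for gross substitutes. What is new is that these tools can be applied level by level to GSP, although GSP does not have the substitutes property.

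Section 2 gives the model, and Section 3 the algorithm. Section 4 treats gradient-based pacing and Section 5 the heuristic. We end with extensions and with the limits of our results. Some proofs are deferred to the appendix.

## 2 Modeling a Market of Uniform Bidders

**2.1 Positions and prices.** Advertiser $i$ has a daily budget $U_i>0$ and a maximum bid $V_i$. We write $U(S)=\sum_{i\in S}U_i$, and use the same convention for other vectors. She places one bid $b_i\in[r,V_i]$ on all her keywords, where $r\ge0$ is the reserve price. The keyword graph then matters only through the sets $N_q$ of advertisers who have a keyword matching query $q$.

On query $q$ the members of $N_q$ are ranked by bid. In position $j$, advertiser $i$ receives $\alpha_{iq}[j]\ge0$ expected clicks per day. This number is non-increasing in $j$. It is zero beyond the last slot, and zero if $i\notin N_q$. Her price per click is the bid ranked just below hers, or $r$ if there is none. Summing over the queries gives her expected daily totals $\mathrm{clicks}_i$ and $\mathrm{spend}_i$. As in [11], budgets constrain expected spend.

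We assume that the reserve is small:

$$V_i>2r\qquad\text{and}\qquad 4r\sum_q\alpha_{iq}[1]\le U_i\qquad\text{for all } i. \tag{1}$$

The market is *separable* if $\alpha_{iq}[j]=\alpha_q[j]$ for all $i\in N_q$. This covers the usual model with advertiser quality scores [8, 19]. There, advertiser $i$ gets $\gamma_i\alpha_q[j]$ clicks and is ranked by her score $\gamma_ib_i$. Her total payment is $\alpha_q[j]$ times the next score, so we simply regard scores as bids. For $r=0$ it also covers bids of the form $b_ic_q$, by absorbing $c_q$ into $\alpha_q$.

**2.2 Equilibrium.** We use the pacing equilibrium of [6], stated for position auctions.

> MARKET EQUILIBRIUM
>
> **Input:** the sets $N_q$, click rates, budgets, maximum bids and reserve.
>
> **Find:** bids $b_i\in[r,V_i]$ and a distribution over tie-breaking orders such that, for every $i$, we have $\mathrm{spend}_i\le U_i$, with equality if $b_i<V_i$.

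To measure how well advertiser $i$ does, fix the other bids and the tie-breaking distribution. Let $\mathrm{OPT}_i$ be the most clicks that she can get within her budget using a separate randomized bid of at most $V_i$ on each query. The single-bid guarantee of [11] then holds for all advertisers at once.

**Lemma 1** *At an equilibrium, $\mathrm{clicks}_i\ge\mathrm{OPT}_i/2$ for every $i$. If every query has one slot, then $\mathrm{clicks}_i=\mathrm{OPT}_i$.*

*Proof:* If $b_i=V_i$, no permitted bid wins a better position. Otherwise $i$ spends $U_i$ at prices of at most $b_i$, so $\mathrm{clicks}_i\ge U_i/b_i$.

Consider any deviation. The auctions in which it does not improve her position yield at most $\mathrm{clicks}_i$ clicks. In the others she passes a bid of at least $b_i$, and so pays at least $b_i$ per click. These yield at most $U_i/b_i$ clicks.

With one slot, the bid $b_i$ maximizes $b_i\cdot(\text{clicks})-(\text{spend})$ in every auction. Hence $b_i\mathrm{OPT}_i-U_i\le b_i\,\mathrm{clicks}_i-U_i$. ∎

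We end this section with an example. There are four advertisers with budgets $1,1,4,3$ and large maximum bids, and $r=0$. Three queries, each with one slot and one click, match $\{1,2\}$, $\{2,3\}$ and $\{3,4\}$.

The bids $(2,2,5,5)$ form an equilibrium. Advertisers 1 and 2 split the first query. Advertiser 3 wins the second query at price 2, and wins the third with probability $2/5$ at price 5. Her spend would rise if advertiser 2 bid slightly more, and would fall if advertiser 4 did.

## 3 Computing an Equilibrium

In this section and the next the market is separable.

**Theorem 2** *An exact equilibrium of a separable market with rational data can be computed in polynomial time.*

The algorithm fixes bids from the lowest upward. At any time some advertisers are *frozen* at their final bids $b_j^*$, and the rest form the *active* set $A$. Let $a_q=|A\cap N_q|$. Let $\ell_q$ be the highest frozen bid in $N_q$, or $r$ if there is none.

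Suppose that all active advertisers bid $p\ge\max_q\ell_q$. On query $q$, the $m$th lowest of them pays a total of

$$g_q(m,p)=\begin{cases}\alpha_q[a_q]\,\ell_q&\text{if } m=1,\\ \alpha_q[a_q-m+1]\,p&\text{if } 2\le m\le a_q.\end{cases}$$

A set $S\subseteq A$ that loses all ties to $A\setminus S$ therefore spends

$$f_p(S)=\sum_q\ \sum_{m=1}^{|S\cap N_q|}g_q(m,p).$$

Since $g_q(m,p)$ is non-decreasing in $m$, the function $f_p$ is supermodular. It is also affine in $p$. We write $f_p(S)=d(S)+p\,c(S)$, where $c(S)\ge0$, and use this formula for all $p$.

Start with all advertisers active and $p_0=r$. While $A\neq\emptyset$, perform round $k=1,2,\dots$ as follows.

1. Let $p_k$ be the largest $p\le\min_{i\in A}V_i$ such that $f_p(S)\le U(S)$ for all $S\subseteq A$.
2. Let $C=\{i\in A:V_i=p_k\}$.
3. Let $L$ be the largest maximizer of $f_{p_k}(S)-U(S)$ over the sets $C\subseteq S\subseteq A$.
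4. Freeze every member of $L$ at the bid $p_k$.

The largest maximizer exists because the maximizers of a supermodular function are closed under union.

**Lemma 3** *In round $k$ we have $p_k>p_{k-1}$ and $L\ne\emptyset$. Moreover,*

1. *$f_p(S)<U(S)$ for every nonempty $S\subseteq A$ and every $p<p_k$;*
2. *$f_{p_k}(L)-f_{p_k}(L\setminus T)\ge U(T)$ for every $T\subseteq L\setminus C$.*

*Proof:* We show by induction that, at the start of round $k$,

$$V_i>p_{k-1}\ \text{ for all } i\in A,\qquad f_{p_{k-1}}(S)<U(S)\ \text{ for all nonempty } S\subseteq A. \tag{2}$$

For $k=1$ this follows from (1). Given (2), we get $p_k>p_{k-1}$. Part 1 follows from the definition of $p_k$ if $c(S)>0$, and from (2) if $c(S)=0$. Part 2 holds because $L\setminus T$ is a candidate in step 3.

If $C$ is nonempty then so is $L$. If $C$ is empty, some nonempty set has $f_{p_k}(S)=U(S)$, since otherwise $p_k$ could be increased. That set is a maximizer, so it lies in $L$.

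Let $f'$ be the function of the next round. At price $p_k$ the members of $A\setminus L$ pay the same whether $L$ is frozen or merely loses ties to them. So for nonempty $S\subseteq A\setminus L$,

$$f'_{p_k}(S)=f_{p_k}(S\cup L)-f_{p_k}(L)<U(S).$$

The inequality is strict because $L$ is the largest maximizer. Together with $C\subseteq L$, this gives (2) for round $k+1$. ∎

We use the following standard facts [13, 16]. Let $f$ be supermodular on the subsets of $L$, with $f(\emptyset)=0$. Its *base polytope* consists of the vectors $y$ with $y(L)=f(L)$ and $y(S)\ge f(S)$ for all $S$. The vertices are the vectors of marginal values of $f$ along the orderings of $L$. Given bounds $l\le u$, where entries of $l$ may be $-\infty$, the polytope contains a point with $l\le y\le u$ if and only if

$$f(S)\le u(S)\quad\text{and}\quad l(S)\le f(L)-f(L\setminus S)\qquad\text{for all } S\subseteq L.$$

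Such a point can be found, and written as a convex combination of vertices, in polynomial time. Supermodular functions can also be maximized in polynomial time.

*Proof of Theorem 2:* Consider round $k$. In the final bid vector, the set $L$ is tied at $p_k$. It lies above everyone frozen earlier and below everyone frozen later. If ties within $L$ follow a given ordering, listed from the bottom, then the spends of its members are the marginal values of $f_{p_k}$ along that ordering. So every point of the base polytope is realized by a distribution over orderings.

Take $u_i=U_i$ on $L$. Take $l_i=U_i$ on $L\setminus C$ and $l_i=-\infty$ on $C$. Step 1 and part 2 of Lemma 3 are exactly the conditions for a point within these bounds. Choosing such a point in every round gives an equilibrium.

There are at most $n$ rounds. Each $p_k$ is either a maximum bid or a ratio $(U(S)-d(S))/c(S)$. Hence each round multiplies the common denominator of the prices by one integer of polynomial length, and all prices have polynomial length. Testing a value $p\ge p_{k-1}$ in step 1 is a supermodular maximization. So $p_k$ can be found exactly by binary search and rational reconstruction. Step 3 takes polynomially many further maximizations. ∎

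## 4 Convergence of Budget Pacing

We now show that the advertisers find the bids $b^*$ on their own.

Advertiser $i$ keeps a state $u_i$ in a compact interval $I_i$ and bids $\beta_i(u_i)$. Here $\beta_i:I_i\to[r,V_i]$ is any increasing Lipschitz bijection. On day $t$ she observes her realized spend $Z_{i,t}$ and sets

$$u_{i,t+1}=\mathrm{proj}_{I_i}\big(u_{i,t}+\eta_t(U_i-Z_{i,t})\big). \tag{3}$$

The steps $\eta_t>0$ are deterministic, with $\sum_t\eta_t=\infty$ and $\sum_t\eta_t^2<\infty$. Ties may be broken in any way, possibly depending on the past. We assume that the $Z_{i,t}$ are uniformly bounded, and that their mean given the past and that day's rankings is $\mathrm{spend}_i$.

The choice $\beta_i(u)=e^u$ gives multiplicative pacing. The choice $\beta_i(u)=V_i/(1-u)$ gives the dual gradient method of Balseiro and Gur [3], with decreasing steps.

Call the budgets *generic* if, in every round of the algorithm, no nonempty proper subset of $L$ is a maximizer in step 3.

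**Theorem 4** *In a separable market, all budget vectors outside a finite union of hyperplanes are generic. If the budgets are generic, then $b^*$ is the only equilibrium bid vector. Furthermore, from any initial states, the bids under (3) converge to $b^*$ almost surely.*

The statement about hyperplanes is proved in Appendix A. The rest follows from a lemma on the total spend of sets of bidders. The individual spends need not point toward equilibrium, but the totals over threshold sets do.

**Lemma 5** *Assume generic budgets, and fix a round $k$ with its sets $A$ and $L$. For every $\gamma>0$ there are $\gamma',\lambda>0$ such that the following hold under any tie-breaking. Let $b$ be a bid vector with $|b_j-b_j^*|\le\gamma'$ for all $j\notin A$.*

1. *If $s\le p_k-\gamma$ and $S=\{i\in A:b_i<s\}$ is nonempty, then $\mathrm{spend}(S)\le U(S)-\lambda$.*
2. *Suppose also that $b_i\ge p_k-\gamma'$ for all $i\in A$. If $s\ge p_k+\gamma$ and $T=\{i\in L:b_i>s\}$ is nonempty, then $\mathrm{spend}(T)\ge U(T)+\lambda$.*

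*Proof:* Constants in $O(\cdot)$ depend only on the market.

For part 1, fix a query $q$. The $m$th lowest member of $S\cap N_q$ has $a_q-m$ active advertisers above her, so her position is no better than $a_q-m+1$. Her price is below $s$. If $m=1$ then no active advertiser is below her, and her price is at most $\ell_q+\gamma'$. Hence

$$\mathrm{spend}(S)\le f_{p_k-\gamma}(S)+O(\gamma').$$

Now apply part 1 of Lemma 3 and take $\gamma'$ small.

For part 2, take $\gamma'<(p_k-p_{k-1})/2$, so that every active advertiser ranks above every frozen one. Fix $q$ and let $l=|(L\setminus T)\cap N_q|$. The $m$th lowest member of $T\cap N_q$ has at least $l+m-1$ active advertisers below her, so her position is no worse than $a_q-(l+m)+1$. Her price is always at least $\ell_q-\gamma'$. It is at least $p_k-\gamma'$ if $l+m\ge2$, and at least $s$ if $m\ge2$. Summing gives

$$\mathrm{spend}(T)\ge f_{p_k}(L)-f_{p_k}(L\setminus T)-O(\gamma').$$

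Since $s>p_k$, the set $T$ is disjoint from $C$. If $T\ne L$, genericity makes part 2 of Lemma 3 strict, and we are done.

If $T=L$, then $l=0$ on every query, and the same count gives $\mathrm{spend}(L)\ge f_{p_k+\gamma}(L)-O(\gamma')$. In this case $C=\emptyset$, so $f_{p_k}(L)=U(L)$. By part 1 of Lemma 3 we have $c(L)>0$, and therefore $f_{p_k+\gamma}(L)>U(L)$.

There are finitely many sets, so one choice of $\gamma'$ and $\lambda$ works for all of them. ∎

*Proof of Theorem 4:* Both claims are proved by induction on the round $k$.

*Uniqueness.* Let $b$ be an equilibrium that agrees with $b^*$ outside $A$. Suppose that some active advertiser bids less than $p_k$. Part 1 of Lemma 5 then gives a set that underspends, although all its members bid below their maximum. This is impossible. Similarly, if a member of $L$ bids more than $p_k$, part 2 gives a set that overspends. So $b=b^*$ on $L$.

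*Convergence.* Assume that the bids outside $A$ converge to $b^*$ almost surely. Fix $\gamma>0$ and put $\bar p=p_k-\gamma$. Extend each $\beta_i$ by constants outside $I_i$, and define

$$\psi_i(u)=\int_u^{\max I_i}(\bar p-\beta_i(w))_+\,dw,\qquad \Phi_t=\sum_{i\in A}\psi_i(u_{i,t}).$$

Each $\psi_i$ is non-increasing, has a Lipschitz derivative, and vanishes from $\max I_i$ onward. So projecting onto $I_i$ does not increase it. By Taylor's formula,

$$\Phi_{t+1}\le\Phi_t-\eta_t\sum_{i\in A}(\bar p-b_{i,t})_+\,(U_i-\mathrm{spend}_{i,t})+\zeta_t,$$

where $\zeta_t$ is $\eta_t$ times a bounded martingale difference, plus a constant times $\eta_t^2$. Since $\sum_t\eta_t^2<\infty$, the series $\sum_t\zeta_t$ converges almost surely.

Let $S_s=\{i\in A:b_{i,t}<s\}$. For all large $t$, part 1 of Lemma 5 applies, and the sum in the last display equals

$$\int_{-\infty}^{\bar p}\big(U(S_s)-\mathrm{spend}(S_s)\big)\,ds\ \ge\ \lambda\Big(\bar p-\min_{i\in A}b_{i,t}\Big)_+\ \ge\ \lambda'\,\Phi_t,$$

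where $\lambda'=\lambda/\sum_i|I_i|$. Thus eventually $\Phi_{t+1}\le(1-\lambda'\eta_t)\Phi_t+\zeta_t$.

Let $R_t=\sum_{t'\ge t}\zeta_{t'}$, which tends to zero, and let $\Psi_t=\Phi_t+R_t$. Then

$$\Psi_{t+1}\le(1-\lambda'\eta_t)\Psi_t+\lambda'\eta_tR_t.$$

Since $\sum_t\eta_t=\infty$, we get $\limsup\Psi_t\le0$, and so $\Phi_t\to0$. Letting $\gamma\to0$ along a sequence shows that $\liminf_tb_{i,t}\ge p_k$ for all $i\in A$.

The extra hypothesis in part 2 of Lemma 5 therefore holds eventually. Repeat the argument with

$$\Phi_t=\sum_{i\in L}\int_{\min I_i}^{u_{i,t}}(\beta_i(w)-p_k-\gamma)_+\,dw$$

and the sets $T_s=\{i\in L:b_{i,t}>s\}$. The drift is now $-\eta_t\int_{p_k+\gamma}^\infty(\mathrm{spend}(T_s)-U(T_s))\,ds$, which part 2 bounds in the same way. We conclude that $\limsup_tb_{i,t}\le p_k$ for all $i\in L$. ∎

## 5 The Raise-or-Lower Heuristic

We turn to the heuristic of [11], which uses only the direction of the budget error. In this section the click rates $\alpha_{iq}[j]$ and the budgets are arbitrary, and $r>0$.

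**5.1 The rule.** Spend jumps at a tie, so without some smoothing there may be no bids at which the heuristic can rest. Following Borgs et al. [4], we let each auction multiply each bid by $e^{-\xi}$, where the $\xi$ are independent and uniform on $[0,\delta]$. Positions and prices are computed from these perturbed bids. We write $x_i=\ln b_i$ and call $x$ a *profile*.

Advertiser $i$ chooses her bid from a finite *ladder*. Its lowest rung is $re^\delta$, its highest is $V_i$, and consecutive rungs differ by a factor of at most $e^\eta$. Fix a tolerance $0<\epsilon\le1/2$. The rule is as follows.

- She may go down one rung if $\mathrm{spend}_i>U_i$.
- She may go up one rung if $\mathrm{spend}_i<(1-\epsilon)U_i$.

In a *move*, any nonempty set of advertisers take permitted steps simultaneously.

For our values of $\delta$, assumption (1) implies that an advertiser on the lowest rung spends less than $U_i/2$. So a profile allows no move exactly when everyone is within budget, and everyone below her maximum bid spends at least $(1-\epsilon)U_i$. We call such a profile an *$\epsilon$-equilibrium*.

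Let $\rho\ge1$ satisfy $V_i\sum_q\alpha_{iq}[1]\le\rho\,U_i$ for all $i$. It bounds the factor by which anyone could overspend.

**Theorem 6** *Let $\delta\le\epsilon/(4n)$ and $\eta\le\epsilon\delta/(4\rho)$. Then no sequence of moves returns to its starting profile. Hence every sequence of moves is finite, and every maximal one ends at an $\epsilon$-equilibrium.*

The proof of Lemma 1 applies at the final profile. An advertiser below her maximum has $\mathrm{clicks}_i\ge(1-\epsilon)U_i/b_i$, and a better position costs her at least $b_ie^{-\delta}$ per click. So every advertiser gets at least $(\frac12-\epsilon)\mathrm{OPT}_i$ clicks.

**5.2 Comparing two profiles.** The next lemma replaces the substitutes property. An advertiser's spend cannot fall by much if she loses no ground to the bidders near or below her, and if prices do not collapse.

**Lemma 7** *Let $x,x'$ be profiles, let $i$ be an advertiser, and let $0\le\sigma\le\delta$ and $\theta\ge0$. Suppose that*

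*(a) $x'_k-x'_i\le x_k-x_i+\sigma$ for every $k\neq i$ with $x_k<x_i+\delta$, and*

*(b) $x'_k\ge\min(x_k,x_i)-\theta$ for every $k\neq i$.*

*Then*

$$\mathrm{spend}_i(x')\ \ge\ e^{-\theta-\delta}\,\mathrm{spend}_i(x)-\frac\sigma\delta\,\rho\,U_i.$$

*Proof:* Fix a query $q$ with $i\in N_q$. Take a realization $\xi$ at $x$ with $\xi_i\ge\sigma$. Pair it with the realization $\xi'$ at $x'$ given by $\xi'_i=\xi_i-\sigma$ and $\xi'_k=\xi_k$ for $k\ne i$. This pairing is injective and preserves measure.

Suppose that $k$ ranks below $i$ at $(x,\xi)$. Then $x_k<x_i+\delta$. By (a), she also ranks below $i$ at $(x',\xi')$. By (b), $x'_k\ge x_k-\delta-\theta$.

So the position of $i$ is no worse at $(x',\xi')$. Her old price was either the reserve or the perturbed bid of such a $k$, so her new price is at least $e^{-\theta-\delta}$ times the old one.

The realizations with $\xi_i<\sigma$ have probability $\sigma/\delta$, and in each of them she pays at most $V_i\alpha_{iq}[1]$. Summing over $q$ gives the claim. ∎

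**5.3 Proof of Theorem 6.** Suppose that some sequence of moves is a cycle. Let $y_k$ and $z_k$ be the least and greatest values of $x_k$ along it, and call $k$ a *mover* if $y_k<z_k$.

Sort the movers by increasing $y_k$. Let $W$ be the longest initial segment in which consecutive values differ by at most $\delta+\eta$. Choose $i\in W$ with the largest range $z_i-y_i$.

At some profile $x$ of the cycle, $i$ steps down to $y_i$. At some other profile $x'$, she steps up to $z_i$. Thus

$$x_i\le y_i+\eta,\quad\mathrm{spend}_i(x)>U_i,\qquad x'_i\ge z_i-\eta,\quad\mathrm{spend}_i(x')<(1-\epsilon)U_i.$$

We check the hypotheses of Lemma 7.

For (a), let $x_k<x_i+\delta$. Then $y_k<y_i+\delta+\eta$, so $k$ either belongs to $W$ or is not a mover. In both cases

$$x'_k-x_k\le z_k-y_k\le z_i-y_i\le x'_i-x_i+2\eta.$$

So (a) holds with $\sigma=2\eta$.

For (b), a non-mover has $x'_k=x_k$. A mover has $x'_k\ge\min_{j\in W}y_j\ge y_i-(n-1)(\delta+\eta)$. So (b) holds with $\theta=(n-1)(\delta+\eta)+\eta$.

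Now $\theta+\delta=n(\delta+\eta)\le2n\delta\le\epsilon/2$, and $\sigma\rho/\delta\le\epsilon/2$. The lemma gives

$$\mathrm{spend}_i(x')\ge e^{-\epsilon/2}U_i-\tfrac\epsilon2U_i\ge(1-\epsilon)U_i,$$

a contradiction. Since there are finitely many profiles, the remaining claims follow. ∎

**5.4 Stopping in polynomial time.** Theorem 6 bounds the number of moves only by the number of profiles. We get a polynomial bound if the advertisers cut quickly, raise slowly, and become a little more tolerant over time. They need to share only a calendar.

Let every ladder consist of consecutive rungs $re^{\delta+m\eta}$, $m=0,1,\dots$, rounding $V_i$ down to a rung if necessary. Let $K$ be the length of the longest ladder. Put

$$\kappa=\frac{\epsilon}{2n+2},\qquad \mathrm{lo}_p=1-\frac\epsilon2-p\kappa,\qquad \mathrm{hi}_p=1-\frac\epsilon2+p\kappa.$$

The *patient schedule* has phases $p=1,\dots,n+1$. Each of the first $n$ phases lasts $K$ months, and the last phase never ends. A month has $nK+1$ days. In phase $p$ the advertisers act as follows.

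1. On every day, each advertiser with $\mathrm{spend}_i>\mathrm{hi}_pU_i$ goes down one rung.
2. On the first day of a month, each advertiser with $\mathrm{spend}_i<\mathrm{lo}_pU_i$ goes up one rung, if she has a higher one.

**Theorem 8** *Let $\delta\le\kappa/(6n)$ and $\eta\le\kappa\delta/(4\rho)$. From any initial profile, the patient schedule reaches an $\epsilon$-equilibrium within $nK(nK+1)$ days, and no bid changes afterward.*

With the largest permitted $\delta$ and $\eta$, we have $K=O(\rho\,n^3\epsilon^{-2}\log(\max_iV_i/r))$. The proof, in Appendix A, shows that each widening of the tolerance freezes the lowest remaining group of bidders for good.

## 6 Extensions and Concluding Remarks

Many advertisers also cap their average cost per click. Given a target $\tau_i\ge re^\delta$, let $\mathrm{excess}_i=\mathrm{spend}_i-\tau_i\,\mathrm{clicks}_i$. We extend the rule of Section 5.1 as follows.

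- Advertiser $i$ may step down if $\mathrm{spend}_i>U_i$ or $\mathrm{excess}_i>0$.
- She may step up if $\mathrm{spend}_i<(1-\epsilon)U_i$ and, in addition, either $\mathrm{excess}_i<-\epsilon U_i$ or her new bid is at most $\tau_i$.

**Theorem 9** *Let $\delta\le\epsilon/(6n\rho)$ and $\eta\le\epsilon\delta/(8\rho)$. Then every sequence of moves under the extended rule is finite.*

The proof is in Appendix A. In contrast, a slight departure from uniformity already allows cycles. Our example is a ring of inhibitions, in the spirit of the oscillators in [17].

**Proposition 10** *Under the conditions of Theorem 6, suppose that an advertiser may bid $(1+3\epsilon)b_i$ instead of $b_i$ on some of her keywords. Then the heuristic can cycle, even with three advertisers and one slot per query.*

*Proof:* Index the advertisers modulo 3, and take $U_i=1$, $V_i=2$ and $r=1/8$. Query $q_i$ has one click and matches $i$ and $i+1$. On it, advertiser $i$ bids $(1+3\epsilon)b_i$ and advertiser $i+1$ bids $b_{i+1}$.

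Use a common ladder. Let $h$ be its first rung above $e^\delta$, and $l$ its last rung below $1-\epsilon$. Then $e^\delta h/l\le e^{4\delta}/(1-\epsilon)<1+3\epsilon$. So while all bids lie in $[l,h]$, advertiser $i$ wins exactly $q_i$, and her spend lies between $e^{-\delta}b_{i+1}$ and $b_{i+1}$.

She may therefore descend to $l$ while $b_{i+1}=h$, and climb to $h$ while $b_{i+1}=l$. This permits the cycle

$$hhl\to lhl\to lhh\to llh\to hlh\to hll\to hhl.\qquad∎$$

So uniform bidding, which [11] recommends to the individual advertiser for its simplicity, also makes the market stable.

Our results have limits. The equilibria guarantee each advertiser the factor $1/2$ of a single bid, not the factor $1-1/e$ of two bids. We do not know whether natural dynamics can give everyone $1-1/e$. Theorem 4 needs separable rates and generic budgets, and gives no rate of convergence. Section 5 needs a small perturbation and assumes that expected spend is observed. Finally, our polynomial bound is for the patient schedule. Whether the unmodified heuristic stops in polynomial time under simultaneous daily updates remains open.

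## A Proofs

*Proof of Theorem 4 (hyperplanes):* Fix the sets $L$ and $C$ chosen in rounds $1,\dots,k$. There are finitely many possibilities. Each earlier price is either a maximum bid or equals $(U(L)-d(L))/c(L)$ for its round. By induction, the earlier prices, and hence the function $d$ of round $k$, are affine functions of the budgets of the frozen advertisers alone. The function $c$ does not depend on the budgets.

Suppose that a nonempty $S\subsetneq L$ is also a maximizer in round $k$. If $C\ne\emptyset$, then $p_k$ is a fixed maximum bid, and

$$U(L)-U(S)=f_{p_k}(L)-f_{p_k}(S).$$

If $C=\emptyset$, then $f_{p_k}$ equals $U$ on both $S$ and $L$. By Lemma 3, $c(S)$ and $c(L)$ are positive, and

$$\frac{U(S)-d(S)}{c(S)}=\frac{U(L)-d(L)}{c(L)}.$$

In either case we have an affine equation in the budgets. The coefficient of $U_i$ is nonzero for $i\in L\setminus S$, so the equation defines a hyperplane. ∎

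*Proof of Theorem 8:* First, nobody spends more than $\mathrm{hi}_pU_i$ at the end of a month of phase $p$. Indeed, the last $nK$ days of the month allow only cuts. Every day with an overspender has a cut, and fewer than $nK$ cuts are possible.

We show by induction that, after phase $p\le n$, at least $p$ advertisers never move again. Let $F$ be the set that we already know to be frozen from the start of phase $p$, and let $A$ be its complement. We may assume that $A\ne\emptyset$. Let $x$ be the profile at the end of phase $p$.

Let $g$ be the least multiple of $\eta$ that exceeds $\delta$, so $g\le2\delta$. Sort $A$ by increasing $x_k$. Let $W$ be the longest initial segment whose consecutive gaps are less than $g$. We will show that $W$ never moves again.

*Step 1: every $i\in W$ is at her top rung or has $\mathrm{spend}_i(x)\ge\mathrm{lo}_{p+1}U_i$.*

Suppose that $i$ is not at her top rung and that $\mathrm{spend}_i(x)<\mathrm{lo}_pU_i$. Had she underspent on every day of the phase, she would have reached the top. So there is a last day of the phase whose profile $x^\circ$ satisfies $\mathrm{spend}_i(x^\circ)\ge\mathrm{lo}_pU_i$.

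On that day each log-bid changes by at most $\eta$. On the later days of the phase $i$ never cuts, and she rises whenever anyone else can. Hence $x_i\ge x_i^\circ-\eta$, and

$$x_k-x_i\le x_k^\circ-x_i^\circ+2\eta\qquad\text{for all } k.$$

The members of $F$ have not moved, and every $k\in A$ has $x_k\ge x_i-(n-1)g$. So Lemma 7 applies from $x^\circ$ to $x$, with $\sigma=2\eta$ and $\theta=(n-1)g+\eta$. Here $\theta+\delta\le3n\delta\le\kappa/2$ and $\sigma\rho/\delta\le\kappa/2$. This gives $\mathrm{spend}_i(x)\ge(\mathrm{lo}_p-\kappa)U_i$.

*Step 2: a barrier.*

Define $y$ on $A$ by keeping the lowest value of $x$ and shortening to $g$ every consecutive gap that is longer than $g$. Then each $y_k$ is a rung with $y_k\le x_k$. We have $y=x$ on $W$. Every $k\in A\setminus W$ has

$$\max_{j\in W}x_j+g\ \le\ y_k\ \le\ \min_{j\in A}x_j+(n-1)g.$$

We claim that every later profile $x'$ satisfies

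$$x'=x\ \text{ on } F\cup W,\qquad x'\ge y\ \text{ on } A. \tag{4}$$

This holds for $x$. Suppose that it holds for $x'$, and consider the next day.

The members of $A\setminus W$ rank above all of $W$ in every realization, both at $x$ and at $x'$. So each $i\in W$ spends the same at $x'$ as at $x$. This amount is at most $\mathrm{hi}_pU_i$. By Step 1 and the widening of the bands, she does not move. The members of $F$ do not move, by induction.

It remains to show that an advertiser $k\in A\setminus W$ with $x'_k=y_k$ does not cut. We apply Lemma 7 to $k$, from $x'$ to $x$, with $\sigma=0$ and $\theta=(n-1)g$.

For (a), let $x'_j<x'_k+\delta$. If $j\in F$, then $x_j=x'_j$ and $x_k\ge x'_k$, as required. If $j\in A$, then $y_j<y_k+\delta$. Either $j$ precedes $k$ in the sorted order, or no gap between them was shortened. In both cases

$$x_j-x_k\le y_j-y_k\le x'_j-x'_k.$$

For (b), the members of $F$ have not moved, and every $j\in A$ has $x_j\ge y_k-(n-1)g$.

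Since $\theta+\delta\le ng\le\kappa/3$, the lemma gives

$$\mathrm{spend}_k(x')\le e^{\kappa/3}\,\mathrm{spend}_k(x)\le e^{\kappa/3}\,\mathrm{hi}_pU_k\le\mathrm{hi}_{p+1}U_k.$$

So $k$ does not cut, and (4) persists. Thus $W$ is frozen as well.

After phase $n$ nobody moves, although the months continue with $\mathrm{lo}_{n+1}=1-\epsilon$ and $\mathrm{hi}_{n+1}=1$. The profile is therefore an $\epsilon$-equilibrium. ∎

*Proof of Theorem 9:* Suppose that there is a cycle. Choose $i,x,x',\sigma,\theta$ as in Section 5.3, so that hypotheses (a) and (b) of Lemma 7 hold. If $\mathrm{spend}_i(x)>U_i$, we get the same contradiction as before.

Otherwise $\mathrm{excess}_i(x)>0$. Prices never exceed the bid $b=e^{x_i}$, so $b>\tau_i$. The step up from $x'$ leads to the bid $e^{z_i}\ge b>\tau_i$, and so it requires $\mathrm{excess}_i(x')<-\epsilon U_i$.

Pair the realizations on a query $q$ as in Lemma 7. Let $\alpha,\pi$ be the clicks and price of $i$ at $x$, and let $\alpha',\pi'$ be those at $x'$.

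If her position is the same, then $\alpha'=\alpha$ and $\pi'\ge e^{-\theta-\delta}\pi$.

If it is better, she has passed some $k$ with $x_k>x_i-\delta$. By (b), this gives $\pi'\ge e^{-\theta-2\delta}b$. We also have $\alpha'(b-\tau_i)\ge\alpha(\pi-\tau_i)$, because $\alpha'\ge\alpha$, $b>\tau_i$ and $b\ge\pi$.

In both cases

$$\alpha'(\pi'-\tau_i)\ge\alpha(\pi-\tau_i)-(\theta+2\delta)V_i\alpha_{iq}[1].$$

The unpaired realizations have probability $\sigma/\delta$ on each side. Since $\tau_i<V_i$, the excess in each of them is at most $V_i\alpha_{iq}[1]$ in absolute value. Summing over the queries, and using $\theta+2\delta\le3n\delta$, we get

$$\mathrm{excess}_i(x')\ge\mathrm{excess}_i(x)-\Big(3n\delta+\frac{4\eta}\delta\Big)\rho\,U_i>-\epsilon U_i,$$

a contradiction. ∎
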